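# A short proof of Beheshti's non-uniruledness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beheshti proved that if $X\subset\mathbb P^n$ is a smooth hypersurface of degree $d$ with $(n+1)/2\le d\le n-3$, then no sweeping component of the space of smooth rational curves on $X$ is uniruled. We give a short proof based on one explicit Čech cocycle. Wedging with this cocycle kills the tangent vector of any uniruling, while a degree count on $\mathbb P^1$ shows that it kills no nonzero vector. The same argument applies to complete intersections and to cubic fourfolds.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. For a smooth projective variety $X\subset\mathbb P^n$, let $R_e(X)$ be the closure, in the Hilbert scheme of $X$, of the locus of smooth rational curves of degree $e$. An irreducible component $R$ of $R_e(X)$ is *sweeping* if its curves sweep out $X$, or equivalently if its general member has globally generated normal bundle. It is *uniruled* if there is a dominant rational map $Z\times\mathbb P^1\dashrightarrow R$ with $Z$ a variety of dimension $\dim R-1$.

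**Theorem 1** (Beheshti [B, Theorem 1.1]). *Let $X\subset\mathbb P^n$ be any smooth hypersurface of degree $d$, with $(n+1)/2\le d\le n-3$. Then for every $e\ge1$, no sweeping component of $R_e(X)$ is uniruled.*

### Previous work

The only earlier proof I know is Beheshti's [B, §§2–3]. From a uniruling she builds a rational surface $S\to\mathbb P^1$ with a map $f:S\to X$. A Kodaira–Spencer argument shows that the direct image of the normal sheaf of $f$ is globally generated. She then considers the exact sequence relating the normal sheaves of $S\to X$ and $S\to\mathbb P^n$, which need not be locally free. She takes its $(n-3)$rd exterior power and maps this to a twist of the dual sequence. A diagram chase, duality on $S$ and a second direct image argument give $H^0(S,f^*\mathcal O(2d-n-1))=0$, a contradiction.

De Jong and Starr [dJS] constructed differential forms on spaces of rational curves from Hodge cohomology classes of $X$. For cubic fourfolds they computed the kernel of the resulting $2$-form and used it to obstruct uniruledness. Beheshti and Riedl [BR, §3] showed that this construction gives nonzero $(n-3)$-forms when $(n+1)/2\le d\le n-2$. The existence of a nonzero form does not by itself exclude uniruledness.

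### What is new

Let $C\subset X$ be a smooth rational curve, and write throughout
$$N=N_{C/X}\ \subset\ M=N_{C/\mathbb P^n}.$$
Given $\eta\in H^1(X,T_X\otimes\omega_X)$ and $v\in H^0(C,N)$, restrict $\eta$ to $C$, project $T_X|_C$ to $N$, and wedge with $v$. This gives a class
$$v\wedge\eta\ \in\ H^1(C,\wedge^2N\otimes\omega_X).$$

Using this class, we split the proof of Theorem 1 into two short independent lemmas. Lemma 2 is a computation on a single curve, and it is the only place where the hypersurface and the bounds on $d$ appear. Lemma 3 is a general fact about smooth projective varieties.

The normal sheaves of the surface disappear, and with them their exterior powers and duals, the comparison diagram, and both direct image arguments. Every sheaf in the proof is a vector bundle, and the only cohomological fact needed about the surface is $H^1(S,\omega_S)=0$.

The argument also gives a quantitative statement for varieties of any codimension (Theorem 4). It extends Theorem 1 to complete intersections. It also covers curves of even degree on cubic fourfolds, which need a separate argument with four further lemmas in [B, §4].

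The rational surface and the use of the global generation of $N$ and $M(-1)$ come from [B]. Our cocycle is the standard representative of a Griffiths residue class [CG], and the same class is used in [BR]. The guiding idea is that of [dJS]: Lemma 2 amounts to saying that the associated $(n-3)$-form has no kernel. However, we never need to construct this form, and the proof of Theorem 1 uses no result from these papers.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $X$ be as in Theorem 1 and let $C\subset X$ be a smooth rational curve. There is a class $\eta\in H^1(X,T_X\otimes\omega_X)$ such that $v\wedge\eta\ne0$ for every nonzero $v\in H^0(C,N)$.*

*Proof.* Write $X=\{F=0\}$ and $F_a=\partial F/\partial x_a$. Since $X$ is smooth, the affine open sets $X_a=X\cap\{F_a\neq0\}$ cover $X$. Since $2d\ge n+1$, there is a form $G$ of degree $2d-n-1$ with $G|_C\ne0$. On $X_a$ put
$$\theta_a=\frac{G}{F_a}\,\frac{\partial}{\partial x_a},$$
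a section of $T_{\mathbb P^n}(d-n-1)|_X=T_{\mathbb P^n}|_X\otimes\omega_X$. We have $dF(\theta_a)=G$ for every $a$, so the differences $\theta_a-\theta_b$ are tangent to $X$. Let $\eta$ be the class of the cocycle $(\theta_a-\theta_b)$.

Suppose $v\wedge\eta=0$. Then
$$v\wedge\theta_a-v\wedge\theta_b=w_a-w_b$$
for some sections $w_a$ of $\wedge^2N\otimes\omega_X$ over $C\cap X_a$. Hence the sections $w_a-v\wedge\theta_a$ glue to a global section
$$\beta\in H^0(C,\wedge^2M\otimes\omega_X).$$
The map $dF:M\to\mathcal O(d)|_C$ vanishes on $N$, so the contraction of $\beta$ with $dF$ is $Gv$.

Let $e=\deg C$. The bundle $M$ has rank $n-1$ and degree $(n+1)e-2$. By the Euler sequence $M(-1)$ is globally generated, so $M$ is a direct sum of line bundles of degree at least $e$. Any two of these summands therefore have total degree at most
$$(n+1)e-2-(n-3)e=4e-2. \tag{1}$$
Since $d\le n-3$, we have $\deg\omega_X|_C\le-4e$. Thus every summand of $\wedge^2M\otimes\omega_X$ has negative degree. So $\beta=0$, hence $Gv=0$, hence $v=0$. ∎

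Recall that a sweeping component $R$ is smooth at a general point $[C]$, because $H^1(C,N)=0$, and that its tangent space there is $H^0(C,N)$. The section of $N$ attached to a tangent vector is obtained by lifting the vector to the universal curve, pushing it forward to $X$, and reducing modulo $T_C$.

**Lemma 3.** *Let $X$ be a smooth projective variety of dimension $m\ge3$, let $R$ be a sweeping component of $R_e(X)$, and let $\mu:Z\times\mathbb P^1\dashrightarrow R$ be dominant. Let $(z,t)$ be a general point and $0\ne\tau\in T_t\mathbb P^1$. Put $[C]=\mu(z,t)$ and $v=d\mu(0,\tau)\in H^0(C,N)$. Then $v\wedge\eta=0$ for every $\eta\in H^1(X,T_X\otimes\omega_X)$.*

*Proof.* By adjunction, $\wedge^{m-1}N\otimes\omega_X=\omega_C$. By Serre duality on $C$, it therefore suffices to show that $v\wedge\eta$ pairs to zero with $H^0(C,\wedge^{m-3}N)$. This space is spanned by wedge products of sections of $N$. Indeed, $N=\bigoplus\mathcal O_{\mathbb P^1}(a_j)$ with all $a_j\ge0$, and a monomial of degree $a_{j_1}+\dots+a_{j_r}$ is a product of monomials of degrees $a_{j_1},\dots,a_{j_r}$. So we must prove
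$$v\wedge\eta\wedge\sigma_1\wedge\dots\wedge\sigma_{m-3}=0\quad\text{in }H^1(C,\omega_C) \tag{2}$$
for all $\sigma_j\in H^0(C,N)$. By generic smoothness, $d\mu$ is surjective at $(z,t)$. Adding a multiple of $v$ to $\sigma_j$ does not change (2), so we may assume that $\sigma_j=d\mu(\zeta_j,0)$ with $\zeta_j\in T_zZ$.

Over a smooth dense open set $B\subset Z\times\mathbb P^1$, the map $\mu$ defines a family of smooth rational curves $U\subset B\times X$. Let $W$ be a projective resolution of the closure of $U$ in $Z\times\mathbb P^1\times X$ that is an isomorphism over $U$. Let $f:W\to X$ be the projection. Since $z$ is general, $W\to Z$ is smooth along its fibre $S$ over $z$. This fibre is a smooth projective surface, fibred over $\mathbb P^1$ in rational curves, and its fibre over $t$ is $C$. Hence $S$ is rational and
$$H^1(S,\omega_S)=0.$$

Define a map of vector bundles $\varphi:f^*(T_X\otimes\omega_X)|_S\to\omega_S$ by
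$$\varphi(u\otimes\alpha)(\xi_1,\xi_2)=\alpha\bigl(df\,\xi_1,\ df\,\xi_2,\ u,\ df\,\tilde\zeta_1,\dots,df\,\tilde\zeta_{m-3}\bigr).$$
Here $\xi_1,\xi_2$ are tangent to $S$, and $\tilde\zeta_j$ is any local lift of $\zeta_j$ to $T_W|_S$. Two lifts differ by a vector tangent to $S$, and $\wedge^3T_S=0$, so $\varphi$ is well defined. The class $\varphi(f^*\eta)$ lies in $H^1(S,\omega_S)$ and is therefore zero.

Now restrict to $C$. Take $\xi_1$ tangent to $C$ and $\xi_2$ a lift of $(0,\tau)$, which identifies $\omega_S|_C$ with $\omega_C$. Take $\tilde\zeta_j$ to be a lift of $(\zeta_j,0)$. Modulo $T_C$ we then have $df\,\xi_2=v$ and $df\,\tilde\zeta_j=\sigma_j$. So the restriction of $\varphi(f^*\eta)$ to $C$ is the left side of (2), which is therefore zero. ∎

*Proof of Theorem 1.* Suppose $\mu:Z\times\mathbb P^1\dashrightarrow R$ is dominant, with $\dim Z=\dim R-1$. Then $d\mu$ is an isomorphism at a general point, so the vector $v$ of Lemma 3 is nonzero. The hypotheses force $\dim X\ge 6$, so Lemma 3 applies and gives $v\wedge\eta=0$ for all $\eta$. This contradicts Lemma 2. ∎

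## 3. Further consequences of the same argument

This section is not needed for Theorem 1. We use the basic facts on free curves and on the maximal rationally connected (MRC) fibration from [K, II.3, IV.3, IV.5].

**Theorem 4.** *Let $X\subset\mathbb P^n$ be a smooth projective variety of dimension at least $3$ with $H^0(X,N_{X/\mathbb P^n}\otimes\omega_X)\ne0$. Let $R$ be a sweeping component of $R_e(X)$, with general member $C$ and desingularization $\widetilde R$. Then the general fibre of the MRC fibration of $\widetilde R$ has dimension at most*
$$h=h^0(C,\wedge^2N_{C/\mathbb P^n}\otimes\omega_X).$$
*In particular, $R$ is not uniruled if $h=0$.*

*Proof.* Fix a nonzero section $G$ of $N_{X/\mathbb P^n}\otimes\omega_X$. Since $R$ is sweeping, $G|_C\neq0$. On an affine cover of $X$, lift $G$ to sections $\theta_a$ of $T_{\mathbb P^n}|_X\otimes\omega_X$. Let $\eta$ be the class of $(\theta_a-\theta_b)$, and put
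$$\mathcal K_C=\{v\in H^0(C,N): v\wedge\eta=0\}.$$
For $v\in\mathcal K_C$, the gluing in Lemma 2 gives a section $\beta$ of $\wedge^2M\otimes\omega_X$. The contraction $\wedge^2M\to M\otimes N_{X/\mathbb P^n}$ sends $\beta$ to $v\otimes G$. Since $v\mapsto v\otimes G$ is injective, $\dim\mathcal K_C\le h$. By cohomology and base change, the spaces $\mathcal K_C$ form a subbundle $\mathcal K$ of the tangent bundle over a dense open subset of $\widetilde R$.

Suppose a general MRC fibre $\Phi$ has dimension greater than $h$. It is smooth, proper and rationally connected, so there is a map $g:\mathbb P^1\to\Phi$ with $g^*T_\Phi$ ample. As $H^1(g^*T_\Phi\otimes\mathcal O_{\mathbb P^1}(-2))=0$, we can deform $g$ so that its derivative at $0$ is a general tangent vector at a general point of $\Phi$. This vector is not in $\mathcal K$.

The normal bundle of $\Phi$ is trivial, so $g$ is free in $\widetilde R$. Its deformations therefore give a dominant map $\mu:Z\times\mathbb P^1\to\widetilde R$. The condition $d\mu(0,\tau)\notin\mathcal K$ holds at $([g],0)$, hence at a general point. This contradicts Lemma 3. ∎

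**Complete intersections.** Let $X\subset\mathbb P^n$ be a smooth complete intersection of type $(d_1,\dots,d_c)$, and put $i=n+1-\sum d_j$. *If $4\le i\le\max_j d_j$, then no sweeping component of $R_e(X)$ is uniruled.* Indeed, $\dim X\ge i-1\ge3$, the bundle $N_{X/\mathbb P^n}\otimes\omega_X=\bigoplus\mathcal O_X(d_j-i)$ has a nonzero section, and $h=0$ by (1). The case $c=1$ is Theorem 1.

**Hypersurfaces of degree $n-2$.** Let $d=n-2\geq 3$, and write $M=\bigoplus\mathcal O_{\mathbb P^1}(b_j)$. Then $h=0$ exactly when $b_j+b_l<3e$ for all $j\ne l$. This recovers the non-uniruledness criterion of [B, Proposition 3.2].

**Cubic fourfolds.** Let $C$ be a general smooth rational curve of degree $e\ge5$ on a general cubic fourfold. By [dJS, Proposition 7.1],
$$M\cong\begin{cases}\mathcal O_{\mathbb P^1}\bigl(\tfrac{3e-1}2\bigr)^{\oplus4}& e\text{ odd},\\[4pt] \mathcal O_{\mathbb P^1}\bigl(\tfrac{3e}2\bigr)^{\oplus2}\oplus\mathcal O_{\mathbb P^1}\bigl(\tfrac{3e}2-1\bigr)^{\oplus2}& e\text{ even}.\end{cases}$$
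Since $\deg\omega_X|_C=-3e$, we get $h=0$ for odd $e$ and $h=1$ for even $e$. So the space of these curves is not uniruled for odd $e$, and its general MRC fibre has dimension at most $1$ for even $e$. This is the theorem of de Jong and Starr that is reproved, from the same splitting, as [B, Theorem 1.2].
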